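\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Tr{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\S}{\operatorname{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\p}{\mathfrak{p}}

\title{\textsc{An elementary proof of the strong Ramanujan bound \\ for Drinfeld modular forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

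\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\p$ be a prime of degree~$d$ in $\F_q[T]$. De Vries proved that the trace of $\T_\p^n$ on Drinfeld cusp forms of level~1 and weight~$k$ has degree at most $nd(k-(q+1))/2$. We give a short proof that starts from the definition of~$\T_\p$ and uses neither the trace formula nor Drinfeld modules. It bounds each eigenvalue separately, and so also proves the conjectured eigenvalue form of the bound at the infinite place.
\end{abstract}

\tableofcontents

\section{Introduction}

For Drinfeld cusp forms of weight~$k$, the analogue of Ramanujan's conjecture bounds the degree of a Hecke eigenvalue at a prime of degree~$d$ by $d(k-2)/2$. De Vries proved the corresponding inequality for traces in \cite{rambound}. In \cite{traces} he conjectured that at level~1 one may replace $k-2$ by $k-(q+1)$, and he settled some special cases. This is the \emph{strong Ramanujan bound}, which he has now proved in general.

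\begin{theorem}[{\cite[Thm.~1.1]{strong}}]\label{thm:trace}
Let $q$ be a prime power, let $\p$ be a prime of degree~$d$ in $\F_q[T]$, and let $n \geq 1$. Then
\[
\deg \Tr(\T_\p^n \,|\, \S_{k,l}) \leq \frac{nd(k-(q+1))}{2} \qquad \text{for all } k,\,l \in \Z.
\]
\end{theorem}

The proof in \cite{strong} is the only earlier one we know. It rests on the Hecke trace formula of \cite{rambound}, which in turn requires B\"ockle's Eichler--Shimura theory and a Lefschetz formula for crystals on stacks. The trace formula reduces the theorem to the vanishing of certain moments of Frobenius polynomials of Drinfeld modules. These are computed from Anderson motives, expanded over disconnected subsets of a cycle, and shown to vanish by an inequality for digit sums.

The purpose of this article is to give a proof that needs none of these tools. We evaluate $\T_\p^n f$ at a single point, where it is a sum over $2\times 2$ matrices of determinant~$\wp^n$, and we find the required cancellation by the argument of Chevalley and Warning. This gives the following stronger statement.

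\begin{theorem}\label{thm:eigen}
Every eigenvalue $\lambda \in \Cinf$ of $\T_\p$ on $\S_{k,l}$ satisfies
\[
\deg \lambda \leq \frac{d(k-(q+1))}{2}.
\]
\end{theorem}

In characteristic~$p$, traces do not detect an eigenvalue whose multiplicity is divisible by~$p$. For this reason the eigenvalue form, which is the $\infty$-adic case of \cite[Conj.~5.24]{traces}, is left open in \cite[Rmk.~2.18]{strong}. That remark also asks for a proof avoiding the trace formula. We do not revisit the results of \cite{strong} on sharpness and on class numbers.

\subsection{Notation and conventions}

Let $A = \F_q[T]$, of characteristic~$p$, and let $\p = (\wp)$ with $\wp \in A$ monic and irreducible of degree~$d$. Let $\Cinf$ be the completed algebraic closure of $K_\infty = \F_q(\!(1/T)\!)$, and put $\Omega = \Cinf \setminus K_\infty$. We extend the degree from $A$ to $\Cinf$ by $\deg = -v_\infty$, so that $\deg 0 = -\infty$ and $\deg(x+y) \leq \max(\deg x,\deg y)$. By convention $0^0=1$.

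\subsection{Background}

The proof uses only the standard facts collected here.

\subsubsection*{Cusp forms}

The space $\S_{k,l}$ consists of the rigid-analytic functions $f\colon \Omega \to \Cinf$ that satisfy
\[
f\left(\frac{\alpha z+\beta}{\gamma z+\delta}\right) = (\alpha\delta-\beta\gamma)^{-l}(\gamma z+\delta)^k f(z)
\qquad \text{for all } \begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix} \in \mathrm{GL}_2(A)
\]
and that are given, for $z$ sufficiently far from $K_\infty$, by a convergent power series without constant term in
\[
t(z) = z^{-1}\prod_{0 \neq a \in A}(1-z/a)^{-1}.
\]
It is finite-dimensional and stable under the Hecke operator
\begin{equation}\label{eq:hecke}
(\T_\p f)(z) = \wp^{k-1}f(\wp z) + \wp^{-1}\sum_{b \in A,\ \deg b<d} f\left(\frac{z+b}{\wp}\right);
\end{equation}
see \cite[Secs.~5 and~7]{gek88}. The normalization of $\T_\p$ is that of \cite{traces,strong}.

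\subsubsection*{Functions on circles}

For $e \in \Z$, let $C_e = \{y \in \Cinf \mid \deg y = e+\frac12\}$. This circle lies in~$\Omega$, because nonzero elements of $K_\infty$ have integral degree. A rigid-analytic function $f$ on $\Omega$ has a convergent Laurent expansion $f(y) = \sum_{j \in \Z} c_{e,j}y^j$ on~$C_e$, and
\begin{equation}\label{eq:cauchy}
M(e) := \sup_{y \in C_e}\deg f(y) = \max_{j \in \Z}\bigl(\deg c_{e,j} + j(e+\tfrac12)\bigr) < \infty.
\end{equation}
Since $\Omega$ is connected, $f$ vanishes identically on $C_0$ only if $f=0$. For these facts, see \cite[Ch.~2]{fvdp}.

\subsection{Acknowledgments}

The following ideas are borrowed. The outline is that of Hecke's classical estimate for elliptic cusp forms. Lemma~\ref{lem:lattice} is the well-known relation $\T_\p^n = \T_{\p^n}$ \cite{goss80,gek88}, written in the language of lattice functions \cite[Ch.~VII]{serre}; oriented lattices are used for Drinfeld modular forms in \cite{gek25}. Lemma~\ref{lem:reduced} is the Popov normal form \cite{blv} of a $2\times2$ matrix. Proposition~\ref{prop:power} combines the usual proof of the Chevalley--Warning theorem \cite[Ch.~I]{serre} with the usual way of estimating power sums of polynomials \cite[Ch.~8]{goss96}. Vanishing power sums over a finite field are also the source of the saving in \cite{strong}, where the sum runs over a coefficient of a Drinfeld module.

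\section{Proving the bound}

Both theorems follow from an estimate for the values of $\T_\p^n f$.

\begin{theorem}\label{thm:growth}
For each $f \in \S_{k,l}$ there is a constant $B$ such that, for all $z \in C_0$ and $n \geq 1$,
\[
\deg\,(\T_\p^n f)(z) \leq B + \frac{nd(k-(q+1))}{2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:trace} and~\ref{thm:eigen}]
Suppose $\T_\p f = \lambda f$ with $f \neq 0$, and choose $z \in C_0$ with $f(z) \neq 0$. The left-hand side above is then $n\deg\lambda + \deg f(z)$. Dividing by $n$ and letting $n \to \infty$ gives Theorem~\ref{thm:eigen}. The trace of $\T_\p^n$ is a sum of $n$-th powers of eigenvalues, so Theorem~\ref{thm:trace} follows.
\end{proof}

To prove Theorem~\ref{thm:growth}, we write $(\T_\p^n f)(z)$ as a sum over lattices, choose a basis in each lattice, and expand $f$ in a Laurent series. The three lemmas below are routine, and the cancellation takes place in Proposition~\ref{prop:power}. We begin with the rapid decay of cusp forms.

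\begin{lemma}\label{lem:decay}
Let $f \in \S_{k,l}$. For every integer $\kappa \geq 1$, the function $M(e)+\kappa|e|$ is bounded above on~$\Z$.
\end{lemma}

\begin{proof}
Let $y \in C_e$ with $e \geq 0$. For $0 \neq a \in A$ we have $\deg(1-y/a) = \max(0,\deg y-\deg a)$. Thus all factors of $1/t(y)$ have nonnegative degree, and keeping $\kappa$ fixed factors shows that $\deg t(y) \leq -\kappa e+O(1)$. Since $f$ is a cusp form, $\deg f(y) \leq \deg t(y)+O(1)$ for large~$e$. This proves the claim for $e \geq 0$. The relation $f(-1/y) = y^kf(y)$ gives $M(-e-1) = M(e)+k(e+\frac12)$. As $\kappa$ was arbitrary, the claim for negative $e$ follows.
\end{proof}

\subsubsection*{Sublattices}

From now on, fix $z \in C_0$ and put $\Lambda = Az+A$. A \emph{sublattice} is an $A$-submodule $L \subseteq \Lambda$ of rank~2. Call a basis
\[
(\omega_1,\omega_2) = (\alpha z+\beta,\ \gamma z+\delta), \qquad \alpha,\beta,\gamma,\delta \in A,
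\]
of $L$ \emph{oriented} if its determinant $\alpha\delta-\beta\gamma$ is monic. This monic polynomial is the \emph{index} $[\Lambda:L]$. Two oriented bases of $L$ differ by an element of $\mathrm{SL}_2(A)$, so for $f \in \S_{k,l}$ the value
\[
f(L) := \omega_2^{-k}f(\omega_1/\omega_2)
\]
is the same for all of them. Note that $f(\Lambda) = f(z)$.

\begin{lemma}\label{lem:lattice}
For $f \in \S_{k,l}$ and $n \geq 1$, we have
\[
(\T_\p^n f)(z) = \wp^{n(k-1)}\sum_{[\Lambda:L]=\wp^n} f(L).
\]
\end{lemma}

\begin{proof}
If $(\omega_1,\omega_2)$ is an oriented basis of $L$, then the sublattices $L'$ of index $\wp$ in $L$ have the oriented bases $(\wp\omega_1,\omega_2)$ and $(\omega_1+b\omega_2,\wp\omega_2)$ with $\deg b<d$. Hence \eqref{eq:hecke} says that $(\T_\p f)(L) = \wp^{k-1}\sum_{L'} f(L')$. By induction, it remains to see that each $L'$ of index $\wp^{n+1}$ in $\Lambda$ lies in a number of sublattices of index $\wp^n$ that is $1$ modulo~$p$. These sublattices correspond to the lines in the $\wp$-torsion of $\Lambda/L'$, an $A/\p$-vector space of dimension 1 or~2. Their number is therefore $1$ or $q^d+1$.
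\end{proof}

\begin{definition}
Let $r,s \geq 0$. A pair $(\alpha z+\beta,\ \gamma z+\delta) \in \Lambda^2$ is \emph{reduced of shape $(r,s)$} if $\alpha$ and $\delta$ are monic of degrees $r$ and $s$ respectively, and
\[
\deg\beta<\min(r+1,s), \qquad \deg\gamma<\min(r,s).
\]
Its determinant is then monic of degree $r+s$. We write $R_{r,s}(P)$ for the set of reduced pairs of shape $(r,s)$ and determinant~$P$.
\end{definition}

\begin{lemma}\label{lem:reduced}
Every sublattice $L$ has exactly one reduced basis.
\end{lemma}

\begin{proof}
The monomials $T^hz$ and $T^h$ with $h \geq 0$ form an $\F_q$-basis of $\Lambda$. Their degrees are distinct, so every nonzero element of $\Lambda$ has a leading monomial. Put
\[
I_{r,s} = \{T^hz \mid h \geq r\} \cup \{T^h \mid h \geq s\}.
\]
A pair is reduced of shape $(r,s)$ exactly when its leading terms are $T^rz$ and $T^s$ and none of its lower terms involves a monomial from~$I_{r,s}$.

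The set of leading monomials of $L$ is stable under multiplication by~$T$. It contains monomials of both kinds, since $L \supseteq [\Lambda:L]\cdot\Lambda$. So it equals some $I_{r,s}$. Choose $\omega_1,\omega_2 \in L$ with leading terms $T^rz$ and $T^s$, and remove their lower terms in $I_{r,s}$, from the top down, by subtracting elements of~$L$. The resulting pair is reduced. It generates $L$, because the leading term of any nonzero element of $L$ can be cancelled by a multiple of $\omega_1$ or~$\omega_2$.

Let $(\omega_1',\omega_2')$ be a reduced basis of $L$ of shape $(r',s')$. Nonzero $A$-multiples of $\omega_1'$ and of $\omega_2'$ never have the same degree, so the set of leading monomials of $L$ is $I_{r',s'}$. Hence $(r',s') = (r,s)$. Then $\omega_i-\omega_i' \in L$ involves no monomial from $I_{r,s}$, and so it is zero.
\end{proof}

\subsubsection*{Power sums}

In a reduced pair of shape $(r,s)$ we have $\deg\omega_1 = r+\frac12$ and $\deg\omega_2 = s$. The next result improves the resulting termwise estimate by $(q-1)\min(r,s)$.

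\begin{proposition}\label{prop:power}
Let $P \in A$ be monic of degree $m = r+s$, and put $\rho = \min(r,s)$. For all $i,j \in \Z$,
\[
\deg\sum_{(\omega_1,\omega_2) \in R_{r,s}(P)}\omega_1^i\omega_2^j \;\leq\; i(r+\tfrac12)+js-(q-1)\rho.
\]
\end{proposition}

\begin{proof}
Write $\alpha = \sum\alpha_hT^h$, and similarly for $\beta,\gamma,\delta$. Regard the free coefficients as variables $x_1,\dots,x_N$, so that the reduced pairs of shape $(r,s)$ are the points of~$\F_q^N$. Give each variable a \emph{depth}~$w$, namely the amount by which the degree of its term falls short of that of the leading term:
\[
w(\alpha_h) = r-h, \qquad w(\beta_h) = r+\tfrac12-h, \qquad w(\gamma_h) = s-\tfrac12-h, \qquad w(\delta_h) = s-h.
\]
All these depths are positive. The depth of $x^v = \prod x_\nu^{v_\nu}$ is $w(x^v) = \sum v_\nu w(x_\nu)$, and the depth of a polynomial is the largest depth of its terms.

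Both $\omega_1/(T^rz)$ and $\omega_2/T^s$ have the form $1+\sum\eta_\nu x_\nu$ with $\deg\eta_\nu \leq -w(x_\nu)$. The binomial series therefore gives an expansion, convergent on $\F_q^N$,
\begin{equation}\label{eq:series}
\omega_1^i\omega_2^j = (T^rz)^i(T^s)^j\sum_{v \in \Z_{\geq0}^N}\varepsilon_vx^v, \qquad \deg\varepsilon_v \leq -w(x^v).
\end{equation}
The sum of $x^v$ over $R_{r,s}(P)$ lies in $\F_q$, so it suffices to show that it vanishes when $w(x^v)<(q-1)\rho$.

Write $\alpha\delta-\beta\gamma-P = \sum_{h=0}^{m-1}E_h(x)T^h$. If $h_1+h_2 = h$, then $\alpha_{h_1}\delta_{h_2}$ and $\beta_{h_1}\gamma_{h_2}$ have depth $m-h$; this includes the terms with $\alpha_r = 1$ or $\delta_s = 1$. So $E_h$ has depth at most $m-h$, and the indicator function of $R_{r,s}(P)$ in $\F_q^N$,
\[
\chi = \prod_{h=0}^{m-1}\bigl(1-E_h^{q-1}\bigr),
\]
has depth at most $(q-1)\binom{m+1}{2}$. On the other hand, the variables include $\alpha_h$ for $h<r$, $\delta_h$ for $h<s$, and $\beta_h,\gamma_h$ for $h<\rho$. Since $\sum_{h=0}^{\rho-1}(m-2h) = rs+\rho$, we get
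\[
w(x_1\cdots x_N) \geq \binom{r+1}{2}+\binom{s+1}{2}+rs+\rho = \binom{m+1}{2}+\rho.
\]
If $w(x^v)<(q-1)\rho$, then $\chi x^v$ thus has smaller depth than $(x_1\cdots x_N)^{q-1}$. In each of its terms, some variable must have exponent less than $q-1$. As $\sum_{\xi \in \F_q}\xi^u = 0$ for $0 \leq u<q-1$, the sum of $\chi x^v$ over $\F_q^N$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $m = nd$. By Lemmas~\ref{lem:lattice} and~\ref{lem:reduced},
\[
(\T_\p^n f)(z) = \wp^{n(k-1)}\sum_{r+s=m}\Sigma_{r,s}, \qquad
\Sigma_{r,s} := \sum_{(\omega_1,\omega_2) \in R_{r,s}(\wp^n)}\omega_2^{-k}f(\omega_1/\omega_2).
\]
Fix $(r,s)$ and let $e = r-s$. All the points $\omega_1/\omega_2$ in $\Sigma_{r,s}$ lie on the circle $C_e$, so
\[
\Sigma_{r,s} = \sum_{j \in \Z}c_{e,j}\sum_{(\omega_1,\omega_2) \in R_{r,s}(\wp^n)}\omega_1^j\omega_2^{-k-j}.
\]
Apply Proposition~\ref{prop:power} and \eqref{eq:cauchy}, and then substitute $s = (m-e)/2$ and $\rho = (m-|e|)/2$:
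\[
\deg\Sigma_{r,s} \leq M(e)-ks-(q-1)\rho
= \left(M(e)+\frac{ke+(q-1)|e|}{2}\right)-\frac{m(k+q-1)}{2}.
\]
By Lemma~\ref{lem:decay}, the expression in large parentheses is at most a constant $B$ depending only on~$f$. Hence
\[
\deg\,(\T_\p^n f)(z) \leq m(k-1)+B-\frac{m(k+q-1)}{2} = B+\frac{m(k-(q+1))}{2}. \qedhere
\]
\end{proof}

\begin{remark}
With the termwise estimate in place of Proposition~\ref{prop:power}, the same computation gives the ordinary Ramanujan bound $\deg\lambda \leq d(k-2)/2$. The improvement uses level~1, which allows one Laurent series to serve for all of $R_{r,s}(\wp^n)$. At higher level the strong bound can fail \cite[Rmk.~2.17]{strong}.
\end{remark}

\begin{remark}
Let $q$ be odd. Bandini and Valentino conjectured that $\S_{k,l}(\Gamma_0(T))$ is the direct sum of its old and new subspaces \cite[Conj.~1.1(3)]{bv}; partial results appear in \cite{traces,dalal}. In our normalization, this decomposition holds if and only if neither of $\pm T^{(k-2)/2}$ is an eigenvalue of $\T_{(T)}$ on $\S_{k,l}$ (see \cite[Rmk.~5.3]{bv} and \cite[Prop.~3.1]{dalal}). Theorem~\ref{thm:eigen} excludes both values, so the decomposition holds in every weight and type.
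\end{remark}

\begin{example}
Take $r=s=1$ in Proposition~\ref{prop:power}. The variables $\alpha_0,\beta_0,\gamma_0,\delta_0$ have depths $1,\frac32,\frac12,1$, with total~4. The two equations prescribe $\alpha_0+\delta_0$ and $\alpha_0\delta_0-\beta_0\gamma_0$ and have depths 1 and~2. The difference $4-3$ accounts for a saving of $q-1$. For $q=2$ and $P = T^2+T+1$, the set $R_{1,1}(P)$ consists of
\[
(Tz+1,\ z+T+1) \qquad \text{and} \qquad ((T+1)z+1,\ z+T).
\]
Each $\omega_1$ has degree $\frac32$, while their sum $z$ has degree $\frac12$, so the estimate is attained.
\end{example}

\end{document}
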